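\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Centralisers and Quasiparabolic Subgroups of Free Partially
Commutative Groups: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\setminus}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be the free partially commutative group of a finite graph. Duncan,
Kazachkov and Remeslennikov characterised the centralisers of subsets of $G$
as the quasiparabolic subgroups which satisfy two closure conditions. We
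give a short proof of their theorem by computing the centraliser of an
arbitrary subset directly, from retractions and the action of an HNN
extension on its tree. The proof needs no normal form for $G$, no previous
description of centralisers of elements and no theorem on intersections of
conjugates of canonical subgroups. Their theorems on intersections of
quasiparabolic subgroups and on the height of the centraliser lattice are
recovered as consequences.
\end{abstract}

\tableofcontents

\section{Preliminaries}

This section fixes notation, mostly that of \cite{DKR}, lists the facts to
be quoted and describes earlier work. Throughout, $\G$ is a finite simple
graph on a vertex set $X$, and
\[
G=G(\G)=\la X\mid xy=yx \text{ whenever $x$ and $y$ are adjacent in }\G\ra .
\]
We write $s^g=g^{-1}sg$, and $C(S)$ for the centraliser of $S\subseteq G$.
For $A\subseteq X$ put $G(A)=\la A\ra$; conjugates of such subgroups are
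called \emph{parabolic}. Let $\D$ be the complement of the graph $\G$, and
let $\G(A)$ and $\D(A)$ be the full subgraphs on $A$. By the
\emph{components} of $A$ we mean the vertex sets of the connected components
of $\D(A)$.

Let $A^\perp$ consist of the vertices which are equal or adjacent in $\G$ to
every vertex of $A$. Thus $\emptyset^\perp=X$ and
$(A\cup B)^\perp=A^\perp\cap B^\perp$. Put $\lk(x)=\{x\}^\perp\bs\{x\}$. The
sets $A^\perp$ are called \emph{closed}, and they form a lattice $\CS(\G)$.
For a full subgraph this definition reads
\begin{equation}\label{eq:closed}
\CS(\G(Z))=\{Z\cap U^\perp : U\subseteq Z\}.
\end{equation}

Deleting all letters outside $A$ respects the defining relations, and so
gives a retraction $\rho_A\colon G\to G(A)$. It shows that $G(A)$ may be
identified with $G(\G(A))$. Since $\rho_A(G(B))=G(A\cap B)$, we also have
$G(A)\cap G(B)=G(A\cap B)$. If $g\in G(A)$ then a shortest word for $g$
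contains no letter outside $A$, as $\rho_A$ would otherwise shorten it.
Hence the set $\alpha(g)$ of letters in a shortest word for $g$ is the
smallest set $A$ with $g\in G(A)$. If $A=A_1\sqcup\dots\sqcup A_m$, and no
edge of $\D$ joins two different parts, then
\begin{equation}\label{eq:product}
G(A)=G(A_1)\times\dots\times G(A_m),
\end{equation}
and the coordinate projections are the maps $\rho_{A_i}$.

An element $w$ is \emph{cyclically minimal} if it has least length in its
conjugacy class. Its \emph{blocks} are then the elements
$w_i=\rho_{W_i}(w)$, where $W_1,\dots,W_k$ are the components of
$\alpha(w)$; so $w=w_1\cdots w_k$ and $\alpha(w_i)=W_i$. A \emph{root
element} is one which is not of the form $u^n$ with $n\ge2$. Applying
$\rho_A$, we see that a root element of $G(A)$ is a root element of $G$.

We quote only the following textbook facts; for the statements about trees
see \cite[Chapter I, \S\S3 and 5]{Serre}.
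\begin{itemize}
\item[(F1)] An HNN extension acts without inversions on a tree, in which the
vertex stabilisers are the conjugates of the base group and the edge
stabilisers are the conjugates of the associated subgroup.
\item[(F2)] A group which acts on a tree without inversions, and with
trivial vertex stabilisers, is free. A free group with non-trivial centre is
infinite cyclic.
\end{itemize}
For $x\in X$, the presentation of $G$ displays it as an HNN extension with
base $G(X\bs\{x\})$, associated subgroup $G(\lk(x))$ and stable letter $x$.
We denote the corresponding tree by $\cT_x$.

Our aim is the criterion \cite[Theorem 3.12]{DKR}, which is Theorem
\ref{thm:main} below. The proof in \cite{DKR} starts from the description of
the centraliser of one element \cite{Ser,DK} and writes
$C(S)=\bigcap_{s\in S}C(s)$. It then uses divisibility of words to intersect
first parabolic and then quasiparabolic subgroups, a rank to deal with
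infinite intersections, and a further argument to obtain the closure
conditions. Fioravanti \cite[Section 3]{F} has a more economical treatment
of the intersections, under the name of semi-parabolic subgroups. That route
still rests on the one element case, on intersections of parabolic subgroups
and on a chain condition. Here we conjugate the whole of $S$ into the
smallest possible $G(T)$, and read off both $C(S)$ and the closure
conditions from $T$. None of those three ingredients is needed.

The tools are not new. Essential supports of subsets come from Antol\'{\i}n
and Minasyan \cite{AM}, and Lemma \ref{lem:star} also follows from their
results on parabolic closures and normalisers \cite[Propositions 3.10 and
3.13]{AM}. Much stronger results about the subgroups $\la S\ra$ of Lemma
\ref{lem:cyclic} are proved in \cite{MO}, by other means. The closest work
in method is that of Casals-Ruiz, Pintonello and Zalesskii \cite{CPZ}, who
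use retractions and pro-$\mathcal C$ versions of the trees $\cT_x$, and
describe the centraliser of a single element in a pro-$\mathcal C$
completion of $G$ \cite[Theorem 5.1]{CPZ}. In particular the argument for
Lemma \ref{lem:supp}(1) appears, for one element, in \cite[Section 3]{CPZ}.
The point of this note is that these tools, applied to subsets, give the
whole criterion in a few steps. No result of the papers named in these two
paragraphs is assumed.

\section{Parabolic Subgroups}

\subsection{Essential Support}

\begin{lem}\label{lem:supp}
Let $S\subseteq G(A)$, where $A\subseteq X$.
\begin{enumerate}
\item[(1)] There is a smallest set $\sigma(S)\subseteq X$ such that
$S^g\subseteq G(\sigma(S))$ for some $g\in G$. The element $g$ may be taken
in $G(A)$.
\item[(2)] If $G(A)$ decomposes as in \eqref{eq:product}, then
$\sigma(\rho_{A_i}(S))=\sigma(S)\cap A_i$.
\item[(3)] If $w$ is cyclically minimal then $\sigma(w)=\alpha(w)$.
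\end{enumerate}
\end{lem}

\begin{proof}
(1) If $S^g\subseteq G(B)$ then
$S^{\rho_A(g)}=\rho_A(S^g)\subseteq G(A\cap B)$. The same applies to any
conjugate of $S$, so the sets $B$ for which $G(B)$ contains a conjugate of
$S$ are closed under intersection. Both claims follow.

(2) Let $B_i=\sigma(\rho_{A_i}(S))$. Applying $\rho_{A_i}$ to
$S^g\subseteq G(\sigma(S))$ gives $B_i\subseteq\sigma(S)\cap A_i$.
Conjugating in each factor separately, as (1) allows, gives
$\sigma(S)\subseteq B_1\cup\dots\cup B_m$.

(3) If $w^g\in G(B)$ then $w^g=\rho_B(w)^{\rho_B(g)}$. So $\rho_B(w)$ is
conjugate to $w$ and cannot be shorter than $w$. Hence
$\alpha(w)\subseteq B$.
\end{proof}

The set $\sigma(S)$ is the \emph{essential support} of $S$. It is invariant
under conjugation, increases with $S$, and is empty only if
$S\subseteq\{1\}$. By (1), it is the same whether computed in $G(A)$ or in
$G$.

\subsection{Essential Support and Centralisers}

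\begin{lem}\label{lem:star}
If $S\subseteq G(T)$ and $T=\sigma(S)$ then
$C(S)\subseteq G(T\cup T^\perp)$.
\end{lem}

\begin{proof}
Let $g\in C(S)$ and $x\in\alpha(g)\bs T$. Let $p$ be a vertex of $\cT_x$
with stabiliser $G(X\bs\{x\})$. Then $S$ fixes $p$ and $g$ does not. As $g$
centralises $S$, the set $S$ also fixes $gp$, and therefore fixes the edges
of the path from $p$ to $gp$. Thus $S$ is conjugate into $G(\lk(x))$. Hence
$T\subseteq\lk(x)$, and so $x\in T^\perp$.
\end{proof}

Taking $S=\{x\}$ gives $C(x)=G(\{x\}^\perp)$, and therefore
\begin{equation}\label{eq:gens}
C(U)=G(U^\perp)\quad\text{for all } U\subseteq X.
\end{equation}
In the next proof Lemma \ref{lem:star} is applied with the roles of $S$ and
its centraliser exchanged.

\begin{lem}\label{lem:cyclic}
Suppose that $\D$ is non-empty and connected, and that $\sigma(S)=X$. Then
\begin{enumerate}
\item[(1)] $\sigma(h)=X$ for every non-trivial $h\in C(S)$;
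\item[(2)] $C(S)$ is trivial, or is infinite cyclic and generated by a root
element.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A=\sigma(h)\neq\emptyset$. Conjugating $S$ and $h$ together, we may
assume that $h\in G(A)$. By Lemma \ref{lem:star},
$S\subseteq C(h)\subseteq G(A\cup A^\perp)$, so $A\cup A^\perp=X$. Then no
edge of $\D$ joins $A$ to $X\bs A$, and so $A=X$.

(2) First let $h$ be any element with $\sigma(h)=X$, and fix $x\in X$. By
(1), applied to $\{h\}$, no non-trivial element of $C(h)$ fixes a vertex of
$\cT_x$. So $C(h)$ is free and has $h$ in its centre. By (F2) it is infinite
cyclic.

Now suppose that $1\ne h\in C(S)$, and choose $1\neq s\in S$. By (1) we have
$\sigma(h)=X$, and then $\sigma(s)=X$ since $s\in C(h)$. Hence $C(s)$ is
infinite cyclic, and so is its subgroup $C(S)$; say $C(S)=\la r\ra$. As
$\sigma(r)=X$, the group $C(r)$ is also cyclic. It contains $S$, so
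$C(r)\subseteq C(S)=\la r\ra$. Thus $r=u^n$ implies $u\in\la r\ra$ and
$n=\pm1$.
\end{proof}

\section{Quasiparabolic Subgroups}

\subsection{Standard Forms}

\begin{defn}\label{def:qp}
Let $w$ be a cyclically minimal element whose blocks $w_1,\dots,w_k$, where
$k\geq0$, are root elements with $|\alpha(w_i)|\ge2$. Let
$Y\subseteq\alpha(w)^\perp$. We call
\[
Q(w,Y)=\la w_1\ra\times\dots\times\la w_k\ra\times G(Y)
\]
a \emph{canonical quasiparabolic subgroup in standard form}, and its
conjugates \emph{quasiparabolic}.
\end{defn}

In \cite{DKR} blocks of length one are also allowed; moving them into $Y$
gives the standard form. We require every block to be a root element, as is
done in the statement of \cite[Theorem 3.12]{DKR}. Each vertex of
$\alpha(w)$ has a neighbour in $\D(\alpha(w))$, so
$\alpha(w)\cap\alpha(w)^\perp=\emptyset$. The graph
$\G_w=\G(\alpha(w)^\perp\bs\alpha(w))$ of \cite{DKR} is therefore just
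$\G(\alpha(w)^\perp)$.

\subsection{The Criterion for Centralisers}

\begin{thm}[Duncan, Kazachkov and Remeslennikov]\label{thm:main}
A subgroup $H\le G$ is the centraliser of a subset of $G$ if and only if it
is conjugate to a canonical quasiparabolic subgroup $Q(w,Y)$, in standard
form, such that
\[
Y\in\CS(\G)\quad\text{and}\quad Y\in\CS(\G_w).
\]
\end{thm}

Both implications come from one formula.

\begin{lem}\label{lem:formula}
Let $S\subseteq G(T)$, where $T=\sigma(S)$, and let $T_1,\dots,T_m$ be the
components of $T$ with at least two vertices. Then
\[
C(S)=K_1\times\dots\times K_m\times G(T^\perp),
\]
where each $K_i\le G(T_i)$ is either trivial or generated by a root element
$r_i$ with $\sigma(r_i)=T_i$.
\end{lem}

\begin{proof}
The isolated vertices of $\D(T)$ are precisely the elements of
$T\cap T^\perp$. So Lemma \ref{lem:star} and \eqref{eq:product} give
\[
C(S)\subseteq G(T\cup T^\perp)=G(T_1)\times\dots\times G(T_m)\times
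G(T^\perp).
\]
This product contains $S$, and centralisers in it are computed
coordinatewise. The last factor centralises $S$. The factor $G(T_i)$
contributes the centraliser $K_i$ of $\rho_{T_i}(S)$ in $G(T_i)$. By Lemma
\ref{lem:supp}(2) we have $\sigma(\rho_{T_i}(S))=T_i$, so Lemma
\ref{lem:cyclic}, applied in $G(T_i)$, shows that $K_i$ is as stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H=C(S)$. After conjugation we may assume that $S\subseteq G(T)$, where
$T=\sigma(S)$. Omitting the trivial factors in Lemma \ref{lem:formula} and
renumbering,
\[
H=\la r_1\ra\times\dots\times\la r_k\ra\times G(Y),\qquad
Y=T^\perp\in\CS(\G).
\]
Put $W=T_1\cup\dots\cup T_k$, and let $w=(r_1\cdots r_k)^g$ be cyclically
minimal. Since $\rho_W$ does not increase length, we may replace $g$ by
$\rho_W(g)$ and so assume that $g\in G(W)$. Then $g$ centralises $G(Y)$, and
$w_i=r_i^g$ is a root element of $G(T_i)$ with $\sigma(w_i)=T_i$. Hence
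$\alpha(w)=W$, the blocks of $w$ are the $w_i$, and $H^g=Q(w,Y)$. As $W$ is
a union of components of $T$, we have $T\bs W\subseteq W^\perp$. Therefore
$Y=W^\perp\cap(T\bs W)^\perp$ belongs to $\CS(\G_w)$, by \eqref{eq:closed}.

Conversely, let $Q(w,Y)$ be in standard form and put $Z=\alpha(w)^\perp$. By
Lemma \ref{lem:supp}(3) we may apply Lemma \ref{lem:formula} with $S=\{w\}$
and $T_i=\alpha(w_i)$. The cyclic group $K_i$ contains the root element
$w_i$, so
\begin{equation}\label{eq:one}
C(w)=\la w_1\ra\times\dots\times\la w_k\ra\times G(Z).
\end{equation}
If $Y\in\CS(\G_w)$ then $Y=Z\cap U^\perp$ for some $U\subseteq Z$. The set
$U$ centralises every $w_i$, and $G(Z)\cap C(U)=G(Y)$ by \eqref{eq:gens}.
Hence $Q(w,Y)=C(\{w\}\cup U)$, and all conjugates of $Q(w,Y)$ are
centralisers.
\end{proof}

The converse did not use the condition $Y\in\CS(\G)$, which is thus implied
by $Y\in\CS(\G_w)$.

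\subsection{Conjugates and Intersections}

The next lemma shows that the conditions of Theorem \ref{thm:main} may be
tested on any standard form conjugate to $H$.

\begin{lem}\label{lem:invariant}
Let $Q=Q(w,Y)$ be in standard form.
\begin{enumerate}
\item[(1)] We have $\sigma(Q)=\alpha(w)\cup Y$, and $\sigma(c)=\alpha(w_i)$
for $1\neq c\in\la w_i\ra$.
\item[(2)] If $c\in Q$ and $\D(\sigma(c))$ is connected, then $c$ lies in
$G(Y)$ or in some $\la w_i\ra$.
\item[(3)] If $x\in X$ and $x^g\in Q$, then $x^g\in G(Y)$ and $x\in Y$.
\end{enumerate}
In particular $Y$ and $\alpha(w)$ depend only on the conjugacy class of $Q$.
\end{lem}

\begin{proof}
The first equality follows from
$\{w\}\cup Y\subseteq Q\subseteq G(\alpha(w)\cup Y)$ and Lemma
\ref{lem:supp}(3). Lemma \ref{lem:supp} also gives
$\sigma(w_i)=\alpha(w_i)$, and Lemma \ref{lem:cyclic}(1), applied in
$G(\alpha(w_i))$, completes the proof of (1). In (2), the set $\sigma(c)$
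lies in one of $\alpha(w_1),\dots,\alpha(w_k),Y$, so the other coordinates
of $c$ are trivial by Lemma \ref{lem:supp}(2). Since $\sigma(x^g)=\{x\}$ and
$|\alpha(w_i)|\geq2$, (3) follows from (1) and (2). Finally, $Y$ is the set
of vertices with a conjugate in $Q$, and $\alpha(w)=\sigma(Q)\bs Y$.
\end{proof}

The intersection theorem, from which the criterion is derived in \cite{DKR},
can now be derived from the criterion.

\begin{cor}[{\cite[Theorem 3.7]{DKR}}]
The family of quasiparabolic subgroups of $G$ is closed under arbitrary
intersections.
\end{cor}

\begin{proof}
For every $A\subseteq X$ add to $\G$ two vertices $a_A$ and $b_A$, each
adjacent to the vertices of $A$ and to no others. Let $G'\geq G$ be the
group of the resulting finite graph. By \eqref{eq:gens}, the centraliser of
$\{a_A,b_A\}$ in $G'$ is $G(A)$. Given $Q(w,Y)\le G$, take
$A=\alpha(w)\cup Y$. By \eqref{eq:one}, the centraliser of $\{w,a_A,b_A\}$
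in $G'$ is $C(w)\cap G(A)=Q(w,Y)$.

Hence any intersection $H$ of quasiparabolic subgroups of $G$ is a
centraliser in $G'$. By Theorem \ref{thm:main}, $H=R^g$, where $g\in G'$ and
$R=Q(v,Z)$ is in standard form in $G'$. By Lemma \ref{lem:invariant}(1),
$\alpha(v)\cup Z=\sigma(H)\subseteq X$. So $R$ is a canonical quasiparabolic
subgroup of $G$, and $H=\rho_X(H)=R^{\rho_X(g)}$.
\end{proof}

\section{Chains of Centralisers}

We finish with the main theorem of \cite{DKR2}, which is reproved as
\cite[Theorem 4.1]{DKR}. The \emph{height} of a lattice is the greatest
length of a strictly descending chain in it.

\begin{thm}\label{thm:height}
The lattice of centralisers of $G$ and the lattice $\CS(\G)$ have the same
height.
\end{thm}

For $Y\in\CS(\G)$ let $\hgt(Y)$ be the greatest length of a strictly
descending chain of closed sets beginning at $Y$. The idea of trading blocks
for closed sets is that of \cite[Section 4]{DKR}. We use it to obtain a
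numerical inequality, so that chains need not be conjugated or rebuilt.

\begin{lem}\label{lem:drop}
Let $Q=Q(u,Y)$ and $R=Q(v,Z)$ be in standard form, with $k$ and $l$ blocks
respectively, and with $Y$ and $Z$ closed. If $R^g$ is a proper subgroup of
$Q$ then
\[
l+\hgt(Z)<k+\hgt(Y).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:invariant}(3), $G(Z)^g\subseteq G(Y)$ and $Z\subseteq Y$.
By parts (1) and (2) of that lemma, each root element $v_j^g$ either lies in
$G(Y)$, in which case $\alpha(v_j)\subseteq Y$, or equals some
$u_i^{\pm1}$, in which case $\alpha(v_j)=\alpha(u_i)$. Number the blocks so
that the first case occurs exactly for $j\le b$. In the second case distinct
$j$ give distinct $i$, so $l-b\le k$.

Suppose that $b>0$. For $j\le b$ choose distinct vertices
$s_j,t_j\in\alpha(v_j)$ which are not adjacent in $\G$. The sets
$Y_j=Y\cap\{t_1,\dots,t_j\}^\perp$ are closed and contain $Z$. Moreover
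$s_j\in Y_{j-1}\bs Y_j$ and $t_1\in Y_b\bs Z$. Thus
$Y=Y_0\supsetneq\dots\supsetneq Y_b\supsetneq Z$, so
$\hgt(Y)\ge\hgt(Z)+b+1$, and the inequality follows.

If $b=0$ then $l\le k$ and $\hgt(Z)\le\hgt(Y)$. If both were equalities then
$R^g$ would contain every $u_i$, and we would have $Z=Y$ and
$G(Z)^g=\rho_Y(G(Y)^g)=G(Y)$. This would give $R^g=Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
By \eqref{eq:gens}, a strictly descending chain of closed sets gives a
strictly descending chain of centralisers of the same length. Conversely,
let $G=C_0>\dots>C_d$ be centralisers. By Theorem \ref{thm:main}, $C_i$ is
conjugate to a standard form with $k_i$ blocks and closed set $Y_i$, where
$k_0=0$ and $Y_0=X$. By Lemma \ref{lem:drop} the non-negative integers
$k_i+\hgt(Y_i)$ strictly decrease. Hence $d\le\hgt(X)$, which is the height
of $\CS(\G)$.
\end{proof}

\begin{thebibliography}{9}

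\bibitem{AM} Y.~Antol\'{\i}n and A.~Minasyan, Tits alternatives for graph
products, \emph{J. Reine Angew. Math.} \textbf{704} (2015), 55--83;
arXiv:1111.2448.

\bibitem{CPZ} M.~Casals-Ruiz, M.~Pintonello and P.~Zalesskii,
Pro-$\mathcal C$ RAAGs, arXiv:2311.13439.

\bibitem{DK} G.~Duchamp and D.~Krob, Partially commutative Magnus
transformations, \emph{Internat. J. Algebra Comput.} \textbf{3} (1993),
15--41.

\bibitem{DKR2} A.~J.~Duncan, I.~V.~Kazachkov and V.~N.~Remeslennikov,
Centraliser dimension of partially commutative groups, \emph{Geom. Dedicata}
\textbf{120} (2006), 73--97; arXiv:math/0506072.

\bibitem{DKR} A.~J.~Duncan, I.~V.~Kazachkov and V.~N.~Remeslennikov,
Parabolic and quasiparabolic subgroups of free partially commutative groups,
\emph{J. Algebra} \textbf{318} (2007), 918--932; arXiv:math/0702431.

\bibitem{F} E.~Fioravanti, On automorphisms and splittings of special
groups, \emph{Compos. Math.} \textbf{159} (2023), 232--305;
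arXiv:2108.13212.

\bibitem{MO} A.~Minasyan and D.~Osin, Acylindrical hyperbolicity of groups
acting on trees, \emph{Math. Ann.} \textbf{362} (2015), 1055--1105;
arXiv:1310.6289.

\bibitem{Serre} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Ser} H.~Servatius, Automorphisms of graph groups, \emph{J. Algebra}
\textbf{126} (1989), 34--60.

\end{thebibliography}

\end{document}
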